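\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\aut}{\mathfrak{A}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\nrm}[1]{\lVert#1\rVert}

\title[Asynchronous automaticity without continuity]{An asynchronously automatic group with no continuous structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An asynchronous automatic structure is continuous if multiplication by each generator extends continuously from normal forms to their infinite limits. It has been asked whether every asynchronously automatic group has such a structure. A counterexample is given: an HNN extension of a central extension of a hyperbolic group by $\mathbb Z^2$, in which the stable letter doubles the centre.

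In every asynchronous automatic structure for this group, over any generating set, the central coordinates are shown to be written at the end of the normal form. Continuity then forces one of them to extend to a homomorphism, which the extension does not allow. The group is quasi-isometric to one that does have a continuous structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Automatic and asynchronously automatic groups, introduced by Epstein et al.\ \cite{ECHLPT}, have a regular language of normal forms on which multiplication by a generator can be checked by a finite automaton. Hyperbolic groups and braid groups are automatic, and the Baumslag--Solitar groups are asynchronously automatic.

Finite automata also describe groups in a second way, by computing homeomorphisms of a space of infinite words. The homeomorphisms of the Cantor set that arise like this form the rational group of Grigorchuk, Nekrashevych and Sushchanski\u{\i} \cite{GNS}, which is known to contain all hyperbolic groups \cite{BBM}. To pass from the first description to the second, one needs multiplication to extend continuously to infinite words. This leads to the \emph{continuous} automatic and asynchronous automatic structures of \cite{Cont}. It is shown there that torsion-free cocompactly cubulated groups and Artin groups of finite type have continuous automatic structures, that Baumslag--Solitar groups have continuous asynchronous ones, and that both classes are closed under direct products, free products and commensurability. That paper leaves open whether every (asynchronously) automatic group admits a continuous (asynchronous) automatic structure.

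We answer the asynchronous question in the negative. Let
\begin{equation}\label{eq:example}
\begin{aligned}
E_*&=\bigl\langle\, a_i,b_i,c_i,d_i,x_i \bigm| x_i\text{ central},\ [a_i,b_i][c_i,d_i]=x_i\quad(i=1,2)\,\bigr\rangle,\\
G_*&=\bigl\langle\, E_*,t \bigm| t^{-1}x_1t=x_1^2,\ t^{-1}x_2t=x_2^2\,\bigr\rangle .
\end{aligned}
\end{equation}
Our main result, Theorem~\ref{thm:main}, is that $G_*$ is asynchronously automatic but has no continuous asynchronous automatic structure over any finite generating set. The group $G_*$ is not automatic, and we do not settle the synchronous question.

Neumann and Reeves proved that central extensions of hyperbolic groups are defined by regular cocycles \cite{NR96,NR97}. Section~\ref{sec:groups} combines their theorem with the normal form for Baumslag--Solitar groups in \cite[Section~7.4]{ECHLPT} to show that $G_*$ is asynchronously automatic. The normal forms have the shape $wx_1^mx_2^n$. Multiplication by a generator changes $n$ by an amount that depends on $w$, and a machine reading from the right cannot see $w$ until it has passed the arbitrarily long block $x_1^m$. The difficulty is to show that no other choice of normal forms avoids this.

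Automatic structures on free abelian groups were classified by Neumann and Shapiro \cite{NS}, and Mosher \cite{Mosher} studied the loops of a word acceptor that represent central elements. Section~\ref{sec:arbitrary} adapts Mosher's simplicity and independence arguments to a subgroup that is only commensurated. It then proves the main technical fact, that the doubling relation forces these loops to the end of the normal form. Section~\ref{sec:continuity} derives the obstruction to continuity. We deduce as a corollary that having a continuous structure is not a quasi-isometry invariant, even among asynchronously automatic groups.

\section{Preliminaries and notation}

In this section we fix our conventions. For background see \cite{ECHLPT} on automatic groups, and \cite{LS,Serre} on HNN extensions and their trees.

\subsection{Words and automatic structures}

Let $A$ be a finite alphabet with a map, not necessarily injective, onto a monoid generating set of a group $G$. We use the same symbol for a word and the element it represents when no confusion can arise. Write $|g|$ for the length of $g\in G$ with respect to $A^{\pm1}$, and $d(g,h)=|g^{-1}h|$. A word is also viewed as a path starting at $1$, whose \emph{vertices} are the elements represented by its prefixes. Two paths \emph{$K$-fellow travel} if they can be traversed from start to finish, with pauses allowed, so as to remain at distance at most $K$.

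A \emph{structure} for $G$ is a regular language $L\subseteq A^*$ that contains exactly one representative $\nu(g)$ of each $g\in G$, and for which there is a constant $K$ such that $\nu(g)$ and $\nu(ga)$ $K$-fellow travel for all $g\in G$ and $a\in A$. It follows that $\nu(g)$ and $\nu(gh)$ $K|h|$-fellow travel for all $h\in G$.

Let $\aut$ be a deterministic automaton for $L$ in which every state lies on an accepting run. Two paths in $\aut$ with the same initial and terminal states can be completed to accepting runs by the same prefix and suffix. Therefore:
\begin{equation}\label{eq:unique}
\parbox{0.8\textwidth}{distinct words labelling paths in $\aut$ with the same initial and terminal states represent distinct elements.}
\end{equation}
In particular, the label of a non-empty loop has infinite order.

\begin{lem}\label{lem:structure}
The structures for $G$ are exactly its asynchronous automatic structures with unique representatives.
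\end{lem}

\begin{proof}
Suppose that a two-tape automaton accepts exactly the pairs $(\nu(g),\nu(ga))$. Any initial part of an accepting run can be completed to an accepting run of boundedly greater length. So the two prefixes read at any stage represent elements at bounded distance.

For the converse we use \cite[Theorem~7.2.8]{ECHLPT}: a regular language mapping onto $G$ is an asynchronous automatic structure if paths ending at distance at most $1$ are at uniformly bounded Hausdorff distance and if, for each $r$, the factors of its words that represent elements of length at most $r$ have bounded length. The first condition follows from fellow travelling and the second from \eqref{eq:unique}.
\end{proof}

\subsection{Continuity}

Give $A^*$ the metric in which distinct words whose longest common suffix has length $\ell$ are at distance $2^{-\ell}$. The completion is obtained by adding the left-infinite words, and is compact. Let $\overline L$ be the closure of $L$ in it. A structure is \emph{continuous} if for each $h\in G$ the map
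\[
\nu(g)\longmapsto\nu(gh)
\]
is uniformly continuous, or equivalently extends continuously to $\overline L$. It suffices to check this for $h$ in a monoid generating set. The extensions define a right action of $G$ on $\overline L$, written $\omega\mapsto\omega\cdot h$.

This formulation of continuity is our own, and it reads a word from the end at which multiplication takes place. Reversing all words gives the equivalent convention of left multiplication and common prefixes. One could instead read from the opposite end. We call a structure \emph{prefix-continuous} if the same maps $\nu(g)\mapsto\nu(gh)$ are uniformly continuous for the metric defined by common prefixes. We shall exclude both properties, so that the result does not depend on this choice.

\section{The groups and their normal forms}
\label{sec:groups}

From now on, $E$ is a finitely generated group and $N$ is a central subgroup of infinite index in $E$ that is free abelian with basis $x_1,\ldots,x_k$, where $k\ge1$. We write $N^m=\{n^m:n\in N\}$ and put
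\[
H=E/N,\qquad G=G(E,N)=\langle\, E,t\mid t^{-1}nt=n^2\ \ (n\in N)\,\rangle .
\]

The groups in \eqref{eq:example} have this form with $N=\langle x_1,x_2\rangle$. To see that $N\cong\mathbb Z^2$, map $E_*$ onto a product of two integral Heisenberg groups by sending $a_i,b_i$ to the standard generators of the $i$-th factor and $c_i,d_i$ to $1$. The quotient $H_*=E_*/N$ is the free product of two surface groups of genus two, and so is infinite and hyperbolic.

\subsection{The language of representatives}

Call a regular language $J$, over a finite alphabet mapping to $E$, a \emph{transversal language} if it has the following properties. It contains the empty word. It maps bijectively onto the image of a section $\theta:H\to E$. For each $a$ in a finite generating set of $H$, the words for $\theta(h)$ and $\theta(ha)$ fellow travel in $E$, uniformly in $h$.

\begin{lem}\label{lem:transversal}
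If $H$ is hyperbolic, then there is a transversal language.
\end{lem}

\begin{proof}
Let $X$ be a finite symmetric generating set of $H$ not containing $1$. The theorem of Neumann and Reeves \cite{NR97}, with regular cocycles defined as in \cite{NR96}, provides a section $\theta$ such that, for each $a\in X$, the function
\[
h\longmapsto\sigma(h,a)=\theta(ha)^{-1}\theta(h)\theta(a)\in N
\]
takes finitely many values, and takes each of them on a set whose shortlex representatives form a regular language. Redefining $\theta(1)=1$ preserves these properties.

In each shortlex word, replace a letter $a$ that follows a prefix representing $h$ by the letter $(a,\sigma(h,a))$, which is to represent $\theta(a)\sigma(h,a)^{-1}$. Since the shortlex language is regular and prefix-closed, the resulting language is regular. The vertices of the new word are the images under $\theta$ of those of the old one. Shortlex words in a hyperbolic group have the fellow traveller property, and $\theta$ is Lipschitz, so the new words have it too.
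\end{proof}

Suppose that $J$ is a transversal language. For $n\in N$, let $[n]$ be the word $x_1^{n_1}\cdots x_k^{n_k}$ representing $n$. Let $Q$ be the set of elements of $N$ with all exponents in $\{0,1\}$, and introduce a letter $\tau_q$ for $qt^{-1}$, for each $q\in Q$. We take the letters $t$, $\tau_q$, $x_i^{\pm1}$ to be different from those used in $J$. Let $L_J$ consist of the words
\begin{equation}\label{eq:normal}
w_0y_1w_1\cdots y_mw_m[n],\qquad w_i\in J,\quad y_i\in\{t\}\cup\{\tau_q:q\in Q\},\quad n\in N,
\end{equation}
that have no factor $t\tau_1$ and no factor $\tau_qt$.

\begin{prop}\label{prop:exists}
The language $L_J$ is a structure for $G$. In particular, $G$ is asynchronously automatic whenever $H$ is hyperbolic.
\end{prop}

\begin{proof}
The language is regular. The sets $\theta(H)$ and $\theta(H)Q$ are transversals for $N$ and $N^2$ in $E$, so $L_J$ maps bijectively onto $G$ by the normal form theorem for HNN extensions. It suffices to check fellow travelling for $t$ and for generators of $E$.

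Multiplication by a generator of $E$ replaces $w_m[n]$ by $w_m'[\sigma n]$, where $w_m$ and $w_m'$ fellow travel and $\sigma$ lies in a finite subset of $N$. The two final blocks start at bounded distance in a coset of $E$. Since $N$ is central in $E$, they fellow travel.

Multiplication by $t$ replaces a suffix $\tau_q[n]$ by $[qn^2]$ if the final block $[n]$ is directly preceded by $\tau_q$. Otherwise it replaces $[n]$ by $t[n^2]$. In both cases the relations $x_it=tx_i^2$ show that the paths fellow travel, one final block being traversed at twice the speed of the other.
\end{proof}

\subsection{The cosets of $N$}

Fix any finite monoid generating alphabet $A$ for $G$. For each $g\in G$ there are positive integers $\alpha,\beta$ such that
\begin{equation}\label{eq:comm}
gn^{\alpha}g^{-1}=n^{\beta}\qquad\text{for all }n\in N.
\end{equation}
Indeed, this holds for $g\in E\cup\{t\}$ and is preserved by products and inverses. Hence each double coset of $N$ is a finite union of left cosets and a finite union of right cosets.

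Let $\nrm g$ be the least $m$ such that $g\in Na_1N\cdots a_mN$ with $a_i\in A^{\pm1}$, and put $\rho(g,h)=\nrm{g^{-1}h}$. Then $\rho$ is a left-invariant pseudometric with $\rho\le d$. Each set $\{g:\nrm g\le r\}$ is a finite union of left cosets of $N$, and also of right cosets.

An element $u$ is \emph{flat} if it has infinite order and some positive power of it lies in $N$. Its \emph{direction} is the line in $N\otimes\mathbb R$ spanned by that power. By \eqref{eq:comm}, conjugates of $u$ are flat and have the same direction.

\begin{lem}\label{lem:kappa}
For every flat element $u$ and every $r\geq0$, there is $\kappa\ge1$ such that $wu^\kappa w^{-1}\in N$ whenever $\nrm w\le r$.
\end{lem}

\begin{proof}
Apply \eqref{eq:comm} to a representative of each of the finitely many cosets $Nw$ concerned, and take a common multiple.
\end{proof}

\begin{lem}\label{lem:halfspace}
There are a set $U\subseteq G$ and a constant $r_1$ such that:
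\begin{enumerate}
\item $NU=U$, and $t^{-j}\in U$ for all $j\ge1$;
\item $aU\cap a'U=\emptyset$ whenever $a,a'\in E$ and $aN\ne a'N$;
\item if $d(z,z')=1$ and exactly one of $z,z'$ lies in $U$, then $\nrm z,\nrm{z'}\le r_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the Bass--Serre tree, whose vertices are the cosets $zE$. Let $U$ be the set of $z$ such that the geodesic from $E$ to $zE$ has second vertex $nt^{-1}E$ for some $n\in N$. Part (1) is immediate, and part (2) follows from $E\cap t^{-1}Et=N^2$.

Suppose that $z^{-1}z'\in E\cup\{t^{\pm1}\}$, with $z\notin U$ and $z'\in U$. Then $zE=E$ and $z'E=nt^{-1}E$ for some $n\in N$. So $z'=zt^{-1}$ and $z\in N$. Part (3) follows on writing each element of $A^{\pm1}$ as a product of elements of $E\cup\{t^{\pm1}\}$.
\end{proof}

\section{Arbitrary structures}
\label{sec:arbitrary}

Throughout this section $L\subseteq A^*$ is an arbitrary structure for $G$, with constant $K$ and with an automaton $\aut$ as above, having $s$ states. Continuity is not assumed. Our aim is to show that $L$ shares with \eqref{eq:normal} the feature that the coordinates of $N$ come last.

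\subsection{Loops in the word acceptor}

By a \emph{component} of $\aut$ we mean a strongly connected component; it may be a single state lying on no loop. A component is \emph{flat} if it contains a loop whose label represents a flat element. The next two lemmas follow the treatment of central loops in \cite{Mosher}.

\begin{lem}\label{lem:cycle}
Every flat component is a simple cycle.
\end{lem}

\begin{proof}
Let $u$ label a flat loop at a state $p$, and let $v$ label any loop at $p$. By \eqref{eq:comm}, we have $vu^\alpha=u^\beta v$ in $G$ for some positive $\alpha,\beta$. By \eqref{eq:unique}, this is an equality of words. Thus $\alpha=\beta$, and $v$ is a prefix of $uuu\cdots$. Every path from $p$ inside the component extends to a loop at $p$, so there is only one such path of each length.
\end{proof}

For a state $p$ in a flat component, let $u_p$ be the label of the simple cycle read from $p$. The elements $u_p$ belonging to one component are flat and conjugate. We call their common direction the \emph{direction} of the component.

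\begin{lem}\label{lem:independent}
The directions of the flat components visited by an accepting run are linearly independent.
\end{lem}

\begin{proof}
Cut the accepted word as $w=w_0w_1\cdots w_m$ at one state in each of these components, and let $u_1,\ldots,u_m$ be the corresponding cycles. Choose $\kappa\ge1$ so that all the elements $e_i=(w_i\cdots w_m)^{-1}u_i^\kappa(w_i\cdots w_m)$ lie in $N$. For $j_1,\ldots,j_m\ge0$, the word
\[
w_0u_1^{\kappa j_1}w_1\cdots u_m^{\kappa j_m}w_m\in L
\]
represents $we_1^{j_1}\cdots e_m^{j_m}$. These words are distinct, since their runs spend different amounts of time in the components. So they represent distinct elements, and $e_1,\ldots,e_m$ are independent.
\end{proof}

\begin{lem}\label{lem:proper}
For each $r$, only finitely many words $w$ with $\nrm w\le r$ label paths inside non-flat components.
\end{lem}

\begin{proof}
Otherwise infinitely many of them have the same initial and terminal states. Appending a fixed return path and passing to a subfamily, we obtain infinitely many loops at one state $p$ of a non-flat component, representing elements $cn_1,cn_2,\ldots$ of one coset $cN$. None is a proper prefix of another, since the remaining suffix would be a flat loop at $p$. So they form a prefix code. By \eqref{eq:unique}, the $M^\ell$ products of $\ell$ factors chosen from $cn_1,\ldots,cn_M$ are distinct elements of $G$.

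We count these products in another way. Choose positive $\alpha,\beta$ with $n^\alpha c=cn^\beta$ for all $n\in N$. Write $|n|_\infty$ for the largest absolute value of an exponent of $n$, and let $B$ be the maximum of $|n_i|_\infty$ for $i\le M$. Dividing the exponents of $n$ by $\alpha$ gives $nc=qcn'$, where $q\in N$ has exponents in $\{0,\ldots,\alpha-1\}$ and $|n'|_\infty\le\beta|n|_\infty$. By induction, each product has the form
\[
cq_1cq_2\cdots q_{\ell-1}cn,\qquad |n|_\infty\le B\ell\beta^\ell,
\]
with at most $\alpha^k$ choices for each $q_i$. Hence $M^\ell\le\alpha^{k\ell}(2B\ell\beta^\ell+1)^k$ for all $\ell$, and so $M\le(\alpha\beta)^k$. But $M$ was arbitrary.
\end{proof}

\subsection{The pieces of a normal form}

Cut the path $\nu(g)$ at each position where its run enters a new component. This divides it into at most $s$ \emph{pieces}, consecutive pieces sharing an endpoint. Each piece is read inside one component, except possibly for its last letter; the last piece may have length zero. A piece is \emph{flat} if its component is flat, and it then has the direction of that component.

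Two facts will be used repeatedly.
\begin{itemize}
\item[(P1)] For each $r$ there is $D(r)$ such that two vertices of a non-flat piece at $\rho$-distance at most $r$ are at most $D(r)$ letters apart. This follows from Lemma~\ref{lem:proper}.
\item[(P2)] Every subpath of a flat piece has a label $u_p^if$, where $f$ has at most $s$ letters. Since a power of $u_p$ lies in $N$, all flat pieces have $\rho$-diameter at most some constant $r_0$.
\end{itemize}

\begin{lem}\label{lem:stable}
For all $R$ and $M$ there is $M'$ with the following property. If $|h|\le R$ and $P$ is a flat piece of $\nu(g)$ of length at least $M'$, then $\nu(gh)$ has a flat piece of length at least $M$, with the same direction as $P$ and with a vertex at $d$-distance at most $KR$ from $P$.
\end{lem}

\begin{proof}
Let $z$ be the first vertex of $P$ and $u$ the cycle at its first state. The piece contains the distinct vertices $zu^i$ for $0\le i\le(M'-1)/s$. For each $i$ choose a position on $\nu(gh)$ whose vertex is $zu^ic_i$, with $|c_i|\le KR$. These vertices lie in a set of $\rho$-diameter at most $r_0+2KR$. By (P1), only boundedly many of the chosen positions lie on non-flat pieces, and each position is chosen only boundedly often. Both bounds depend only on $R$.

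So if $M'$ is large enough, there are $M+2$ indices $i$ for which $c_i$ has the same value $c$ and the chosen position has the same state $p$, in a flat component. The corresponding vertices are distinct and lie on one flat piece, which therefore has length at least $M$. For two such indices, $c^{-1}u^{i'-i}c$ is a power of $u_p$. So the directions agree.
\end{proof}

\subsection{Locating the flat pieces}

We now use the doubling relation. An element $t^jat^{-j}$ with $a\in E$ commutes with $N$, but a unit step in $N$ at either of its ends corresponds to $2^j$ steps at its middle. Fellow travelling prevents the normal form from moving that fast at the middle, unless there are flat pieces nearby. Since a path may pass the middle several times, we keep track of a signed sum of the places where it does so.

\begin{lem}\label{lem:near}
There is a constant $R$ with the following property. For every $g\in G$ and every non-zero linear functional $\lambda$ on $N\otimes\mathbb R$, there is $h$ with $|h|\le R$ such that $\nu(gh)$ has a flat piece whose direction is not contained in $\ker\lambda$ and which has a vertex $z$ with $\rho(g,z)\le R$.
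\end{lem}

\begin{proof}
Scale $\lambda$ so that $\max_i|\lambda(x_i)|=1$, and choose $e\in\{x_1^{\pm1},\ldots,x_k^{\pm1}\}$ with $\lambda(e)=1$. All constants below are independent of $g$ and $\lambda$. Call a piece \emph{tame} if it is non-flat or its direction is contained in $\ker\lambda$.

\emph{Step 1: a coordinate.} Fix representatives $y$ of the right cosets $Ny$, and define $\psi_0(ny)=\lambda(n)$. Then $\psi_0(nw)=\lambda(n)+\psi_0(w)$ for all $n\in N$ and $w\in G$. For $b\in G$, put $\psi_b(z)=\psi_0(b^{-1}z)$. We claim that for each $r$ there is $C(r)$, independent of $b$, such that
\begin{equation}\label{eq:osc}
|\psi_b(z)-\psi_b(z')|\le C(r)
\end{equation}
whenever $\rho(b,z),\rho(b,z')\le r$ and either $d(z,z')\le r$ or $z,z'$ lie on one tame piece.

Put $w=b^{-1}z$. For any $f$, the difference $\psi_0(wf)-\psi_0(w)$ is the value of $\lambda$ on an element determined by $Nw$ and $f$. It is therefore bounded in terms of $r$ and $|f|$. This proves the claim when $d(z,z')\le r$ and, by (P1), on non-flat pieces. On a tame flat piece, assume that $z$ precedes $z'$. Take $\kappa$ as in Lemma~\ref{lem:kappa} for $r$ and all the cycles $u_p$. By (P2), we have $z'=zu_p^{\kappa i}f$ with $|f|\le(\kappa+1)s$. The element $wu_p^{\kappa i}w^{-1}$ lies in $N$ and is killed by $\lambda$. Hence $\psi_b(z')=\psi_0(wf)$, and the claim follows.

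\emph{Step 2: choice of constants.} Put
\[
\xi=\max_i|x_i|,\qquad r_2=r_1+K\xi,\qquad C_1=10s\,C(r_2).
\]
Choose $j\ge1$ with $2^j\ge C_1+1$, and choose $a_1,\ldots,a_{2s+3}\in E$ in distinct cosets of $N$. Let $\eta$ bound the lengths of all the elements $t^ja_i$ and $t^ja_it^{-j}$. Put
\[
r_3=r_2+r_0+D(2r_1)+K\eta,\qquad C_2=2s\,C(r_3).
\]
Finally, choose an integer $\ell>2C_2$ and put $R=r_3+\eta+\ell\xi$.

Suppose that the conclusion fails for $g$ and $\lambda$. The sets $gt^ja_iU$ are disjoint by Lemma~\ref{lem:halfspace}, and the pieces of $\nu(g)$ and $\nu(ge^\ell)$ have at most $2s+2$ endpoints in all. So we can fix $i$ such that, with $b=gt^ja_i$, the set $bU$ contains none of these endpoints. In particular, $1\notin bU$. Let $\chi$ be the indicator function of $bU$ and write $\psi=\psi_b$. For $0\le m\le\ell$, put
\[
g_m=ge^mt^ja_it^{-j}=b\,e^{2^jm}\,t^{-j}.
\]
Then $g_m\in bU$ and
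\begin{equation}\label{eq:total}
\psi(g_\ell)-\psi(g_0)=2^j\ell .
\end{equation}
We have $d(g,g_m)\le R$ and $\rho(g,b)\le\eta$. By our supposition, every piece of $\nu(g_m)$ with a vertex within $\rho$-distance $r_3$ of $b$ is tame.

For a piece $P$ of $\nu(g_m)$, let $P^-$ and $P^+$ be its first and last vertices, and let $\psi_P$ be the value of $\psi$ at a vertex of $P$ that is $\rho$-nearest to $b$. By \eqref{eq:osc},
\begin{equation}\label{eq:piece}
|\psi_P-\psi(z)|\le C(r)\qquad\text{if $z$ is a vertex of $P$ and }\rho(b,z)\le r\le r_3 .
\end{equation}
Define
\[
S_m=\sum_P\psi_P\bigl(\chi(P^+)-\chi(P^-)\bigr),
\]
the sum being over the pieces of $\nu(g_m)$.

\emph{Step 3: $|S_m-S_{m+1}|\le C_1$ for $0\le m<\ell$.} Traverse $\nu(g_m)$ and $\nu(g_{m+1})$ so that they stay within distance $K\xi$. Divide the time into consecutive closed intervals $I_1,\ldots,I_n$, with $n\le2s$, during each of which each path stays in one piece. Let $\phi_q$ and $\phi_q'$ be the numbers $\psi_P$ for the two pieces used during $I_q$. Let $c_q,c'_q\in\{0,\pm1\}$ be the net changes of $\chi$ along the two paths during $I_q$. Then
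\[
S_m-S_{m+1}=\sum_q\phi_q(c_q-c_q')+\sum_q(\phi_q-\phi_q')c_q' .
\]

If $c_q'\ne0$, then at some time in $I_q$ the second path is within $\rho$-distance $r_1$ of $b$, by Lemma~\ref{lem:halfspace}(3). The first path is then within $r_2$ of $b$. So $|\phi_q-\phi'_q|\le3C(r_2)$ by \eqref{eq:osc} and \eqref{eq:piece}.

For the first sum, let $\delta_q$ be the value of $\chi$ on the first path minus its value on the second at the end of $I_q$, and put $\delta_0=0$. Then $c_q-c_q'=\delta_q-\delta_{q-1}$. Also $\delta_n=0$, because both paths end in $bU$. The first sum therefore equals $\sum_{q<n}\delta_q(\phi_q-\phi_{q+1})$. If $\delta_q\ne0$, a geodesic joining the two paths at that time enters or leaves $bU$, so the first path is within $\rho$-distance $r_2$ of $b$. Then $|\phi_q-\phi_{q+1}|\le2C(r_2)$ by \eqref{eq:piece}. Altogether $|S_m-S_{m+1}|\le5nC(r_2)\le C_1$.

\emph{Step 4: $|S_m-\psi(g_m)|\le C_2$ for $m\in\{0,\ell\}$.} Let $z\in bU$ be a vertex of $\nu(ge^m)$. Both endpoints of its piece lie outside $bU$. So the piece comes within $\rho$-distance $r_1$ of $b$ both before and after $z$. By (P1) and (P2),
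\[
\rho(b,z)\le r_1+r_0+D(2r_1).
\]
Now let $z'\in bU$ be a vertex of $\nu(g_m)$. It is within $d$-distance $K\eta$ of a vertex $z$ of $\nu(ge^m)$. Either $z\in bU$, or a geodesic from $z'$ to $z$ leaves $bU$. In both cases $\rho(b,z')\le r_3$.

Let $P_1,\ldots,P_n$ be the pieces of $\nu(g_m)$, so that $n\le s$. Since $\chi(1)=0$ and $\chi(g_m)=1$, summation by parts gives
\[
S_m=\psi_{P_n}+\sum_{q<n}\chi(P_q^+)\bigl(\psi_{P_q}-\psi_{P_{q+1}}\bigr).
\]
Apply \eqref{eq:piece} with $r=r_3$ at $g_m$ and at each $P_q^+$ lying in $bU$. The first term is within $C(r_3)$ of $\psi(g_m)$, and each other term has absolute value at most $2C(r_3)$. This proves the bound.

Steps 3 and 4 together with \eqref{eq:total} give $2^j\ell\le C_1\ell+2C_2$. Hence $\ell\le2C_2$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:near}
Some word of $L$ has $k$ flat pieces. Moreover, there are constants $M_0$ and $R_0$ such that, if $\nu(g)$ has $k$ flat pieces of length at least $M_0$, then all their vertices are within $\rho$-distance $R_0$ of $g$.
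\end{prop}

\begin{proof}
Let $k_0$ be the largest number of flat pieces in a word of $L$. By Lemma~\ref{lem:independent}, $k_0\le k$. Take $R$ from Lemma~\ref{lem:near}, let $M_0$ be the constant $M'$ of Lemma~\ref{lem:stable} for this $R$ and $M=1$, and put $R_0=R+KR+2r_0$.

Let $\nu(g)$ be any word with $k_0$ flat pieces, each of length at least $M_0$. Such words exist, since the cycles can be repeated. If $|h|\le R$, then Lemma~\ref{lem:stable} assigns to each of these pieces a flat piece of $\nu(gh)$ with the same direction and with a vertex within $KR$ of it. The assigned pieces are distinct because their directions are. By the choice of $k_0$, the word $\nu(gh)$ has no other flat pieces.

Lemma~\ref{lem:near} now shows that, for every $\lambda\ne0$, some flat piece of $\nu(g)$ lies entirely within $\rho$-distance $R_0$ of $g$ and has direction outside $\ker\lambda$. The directions of the flat pieces lying within this distance therefore span $N\otimes\mathbb R$. So there are $k$ of them, and $k_0=k$.
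\end{proof}

\begin{cor}\label{cor:template}
Every word of $L$ with $k$ flat pieces has the form
\begin{equation}\label{eq:template}
v_0\,u_1^{m_1}v_1\,u_2^{m_2}v_2\cdots u_k^{m_k}v_k ,
\end{equation}
where $u_i$ is the cycle at the first state of the $i$-th flat piece and each of $v_1,\ldots,v_k$ has fewer than $s$ letters.
\end{cor}

\begin{proof}
Suppose that, after its first flat component, the run visits a state of a non-flat component that lies on a non-empty loop $y$. Insert $M_0$ copies of each flat cycle and $j$ copies of $y$. The suffix beginning at the first flat piece becomes $w'y^jw''$, with $w'$ and $w''$ independent of $j$. By Lemma~\ref{lem:proper}, $\nrm{w'y^jw''}\to\infty$ as $j\to\infty$. This contradicts Proposition~\ref{prop:near}.

So from its first flat component onwards the run visits only flat components and states on no loop. After the complete turns around the cycles are removed, this part of the run repeats no state.
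\end{proof}

\section{Continuity}
\label{sec:continuity}

We keep the notation of the previous section. Call the tuple $T=(u_1,v_1,\ldots,u_k,v_k)$ the \emph{template} of the word \eqref{eq:template}. There is at least one template and there are only finitely many. Changing the exponents $m_i\ge0$ in \eqref{eq:template} gives another word of $L$ with the same template.

The suffixes $y_i=v_iu_{i+1}^{m_{i+1}}\cdots u_k^{m_k}v_k$ have $\nrm{y_i}$ uniformly bounded. By Lemma~\ref{lem:kappa}, there is therefore a single $\kappa\ge1$ such that
\[
e_i=y_i^{-1}u_i^{\kappa}y_i\in N
\]
for all words \eqref{eq:template} and all $i$. Increasing $m_i$ by $\kappa$ amounts to right multiplication by $e_i$. The elements $e_1,\ldots,e_k$ are independent by Lemma~\ref{lem:independent}. They depend only on $T$ and on the residues of $m_2,\ldots,m_k$ modulo $\kappa$. Indeed, for $j>i$, increasing $m_j$ by $\kappa$ replaces $y_i$ by $y_ie_j$, and $e_j$ commutes with $e_i$.

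\subsection{Orbits of infinite words}

In this subsection we assume that $L$ is continuous. Letting $m_1\to\infty$ in \eqref{eq:template} gives a point
\[
\omega(T;m_2,\ldots,m_k)=\cdots u_1u_1u_1\,v_1u_2^{m_2}v_2\cdots u_k^{m_k}v_k\in\overline L .
\]
Let $\orb$ be the set of $N$-orbits of these points.

\begin{lem}\label{lem:orbits}
The set $\orb$ is finite and non-empty. The stabilizer in $N$ of any point of an orbit in $\orb$ has rank $1$.
\end{lem}

\begin{proof}
By continuity, $e_1$ fixes $\omega=\omega(T;m_2,\ldots,m_k)$, and for $i\ge2$ the element $e_i$ increases $m_i$ by $\kappa$. So the orbit of $\omega$ depends only on $T$ and on the residues of the exponents. This proves the first assertion.

For the second, it is enough to show that an element $n\in\langle e_2,\ldots,e_k\rangle$ fixing $\omega$ is trivial. Write $n=n_1^{-1}n_2$, where $n_1$ and $n_2$ are products of non-negative powers of $e_2,\ldots,e_k$. The equation $\omega\cdot n_1=\omega\cdot n_2$ reads
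\[
\cdots u_1u_1\,y=\cdots u_1u_1\,y',
\]
where $y$ and $y'$ are finite words with $y^{-1}y'=n$ in $G$. Replacing $n$ by its inverse if necessary, we have $y'=fy$ as words, with $\cdots u_1u_1f=\cdots u_1u_1$. Then $u_1f$ and $fu_1$ are suffixes of $\cdots u_1u_1$ of equal length, so they coincide. If $f$ were non-empty, it would have a common power with $u_1$, and $n=y^{-1}fy$ would be flat with the direction of $e_1$. This is impossible by independence. Hence $f$ is empty and $n=1$.
\end{proof}

\begin{lem}\label{lem:permutes}
The group $E$ permutes $\orb$.
\end{lem}

\begin{proof}
Let $O\in\orb$ and $h\in E$. Since $h$ commutes with $N$, the set $O\cdot h$ is an $N$-orbit whose points have stabilizers of rank $1$.

Choose $\omega=\omega(T;m_2,\ldots,m_k)\in O$ with $m_2,\ldots,m_k$ at least the constant of Lemma~\ref{lem:stable} for $R=|h|$ and $M=1$. Let $g_m$ be represented by a word \eqref{eq:template} with these exponents, a fixed $v_0$, and $m_1=m$. Then $\nu(g_mh)\to\omega\cdot h$. By Lemma~\ref{lem:stable}, for large $m$ the word $\nu(g_mh)$ has $k$ flat pieces, and the length of the longest one tends to infinity. Pass to a subsequence on which these words have a fixed template $T'$, and on which each of their exponents $m'_i$ has a fixed residue modulo $\kappa$ and either is constant or tends to infinity. The associated elements $e_1',\ldots,e_k'$ are then fixed.

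Suppose that $m_i'\to\infty$ for some $i\ge2$. Multiplying $\nu(g_mh)$ by $e_1'$ or by $e_i'$ does not change its last $m_i'$ letters. By continuity, both elements fix $\omega\cdot h$, whose stabilizer then has rank at least $2$. This is a contradiction. So $m_2',\ldots,m_k'$ are constant and $m_1'\to\infty$. Therefore $\omega\cdot h=\omega(T';m_2',\ldots,m_k')$ and $O\cdot h\in\orb$.
\end{proof}

\begin{thm}\label{thm:obstruction}
If $G(E,N)$ has a continuous structure, then $N\cap[E,E]$ has rank at most $1$.
\end{thm}

\begin{proof}
Take $O\in\orb$ and $\omega\in O$, and let $N_\omega$ be the stabilizer of $\omega$ in $N$. By the last two lemmas, the subgroup $E_0$ of $E$ preserving $O$ has finite index, say $m$. It contains $N$. For $h\in E_0$, define $\varphi(h)\in N/N_\omega$ by $\omega\cdot h=\omega\cdot\varphi(h)$. As $N$ is central in $E$, the map $\varphi$ is a homomorphism, and on $N$ it is the quotient map.

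The transfer of $\varphi$ is a homomorphism $E\to N/N_\omega$ that sends each central element $n\in N$ to $\varphi(n)^m$. It kills $[E,E]$, since its target is abelian. Thus $n^m\in N_\omega$ for every $n\in N\cap[E,E]$, and $N_\omega$ has rank $1$.
\end{proof}

\subsection{Reading from the other end}

The opposite convention is excluded by a shorter argument, which needs no hypothesis on $[E,E]$.

\begin{prop}\label{prop:prefix}
No structure for $G(E,N)$ is prefix-continuous.
\end{prop}

\begin{proof}
Suppose that $L$ is prefix-continuous. Fix a template and put $e=e_k$; this element does not depend on the exponents. Let $B$ be the number of left cosets of $N$ in $\{z:\nrm z\le R_0\}$, and choose $j$ so that $e$ has order greater than $B$ in $N/N^{2^j}$. By Lemma~\ref{lem:stable}, we can choose $\nu(g)$ with this template and with exponents so large that each word $w_n=\nu(ge^nt^{-j})$, for $n\ge0$, has $k$ flat pieces of length at least $M_0$.

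The words $\nu(ge^n)$ differ only in the exponent $m_k$. So they form a Cauchy sequence in the prefix metric, and by (P2) their vertices lie in one $\rho$-bounded set. The words $w_n$ inherit these properties, by prefix-continuity and by fellow travelling respectively. By (P1), the first flat piece of $w_n$ begins after a bounded number of letters. It therefore begins at the same vertex $z$ for all large $n$.

By Proposition~\ref{prop:near}, we have $\rho(z,ge^nt^{-j})\le R_0$ for all large $n$. So these elements lie in at most $B$ left cosets of $N$. However, $ge^nt^{-j}N=ge^{n'}t^{-j}N$ holds only if $e^{n-n'}\in t^{-j}Nt^j=N^{2^j}$. This contradicts the choice of $j$.
\end{proof}

For the groups in \eqref{eq:example}, the quotient $H_*$ is hyperbolic and $N\cong\mathbb Z^2$ is contained in $[E_*,E_*]$. Combining Proposition~\ref{prop:exists}, Theorem~\ref{thm:obstruction} and Proposition~\ref{prop:prefix} gives our main result.

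\begin{thm}\label{thm:main}
The group $G_*$ is asynchronously automatic. None of its asynchronous automatic structures with unique representatives, over any finite generating alphabet, is continuous or prefix-continuous.
\end{thm}

\subsection{A consequence for quasi-isometries}

The existence of a continuous structure is invariant under commensurability \cite{Cont}. To see that it is not invariant under quasi-isometry, we compare $G_*$ with its untwisted counterpart $G'=G(H_*\times N,N)$. The following lemma is a special case of \cite[Theorem~5.2]{Cont}; we include a proof in our conventions.

\begin{lem}\label{lem:cubes}
The group $H_*$ has a continuous structure $J'$ containing the empty word.
\end{lem}

\begin{proof}
Cutting the two defining octagons into three squares each shows that $H_*$ acts simply transitively on the vertices of a CAT(0) square complex. Represent $h$ by the normal cube path from $h$ to $1$, traversed backwards, with one letter for each cube. These words form a biautomatic structure, by Niblo and Reeves \cite{NiR}.

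Define the depth of a hyperplane separating $h$ from $1$ to be the greatest length of a chain of disjoint such hyperplanes, ordered away from $h$, that ends with it. The $i$-th cube from $h$ crosses exactly the hyperplanes of depth $i$. Let $z$ be the vertex reached after $\ell+1$ cubes, and let $h'$ be joined to $h$ by an edge. Then $z$ lies on an edge geodesic from $h'$ to $1$. Passing from $h$ to $h'$ adds or removes one hyperplane, and so changes depths by at most $1$. Hence every hyperplane of depth at most $\ell$ for $h'$ separates $h'$ from $z$. So the last $\ell$ letters for $h'$ are determined by $h^{-1}h'$ and the last $\ell+1$ letters for $h$.
\end{proof}

\begin{prop}
The group $G'$ has a continuous structure and is quasi-isometric to $G_*$.
\end{prop}

\begin{proof}
The language $J'$ is a transversal language for $H_*\times N$, so $L_{J'}$ is a structure for $G'$. We check that it is continuous.

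Multiplication by $x_i^{\pm1}$ or $t^{\pm1}$ changes one exponent of the final block $[n]$ of \eqref{eq:normal} by $1$, or doubles all the exponents, or halves them, up to rounding. It also inserts or deletes at most one letter just before this block, in a way determined by the block and the preceding letter. So words with a common suffix of length $\ell$ are sent to words with a common suffix of length at least $\ell/2-O(1)$.

Multiplication by $h\in H_*$ changes only $w_m$. Given $\ell$, choose $\ell'$ so that words of $J'$ with a common suffix of length $\ell'$ are sent to words with a common suffix of length $\ell$. A common suffix of length $2\ell+\ell'$ of two words \eqref{eq:normal} contains $\ell$ letters of the final block, or the whole block and $\ell'$ letters of $w_m$, or all of $w_m[n]$ and $\ell$ further letters. In each case the images have a common suffix of length $\ell$.

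Finally, take $J$ and $\theta$ for $E_*$ from Lemma~\ref{lem:transversal}. Define a bijection $G_*\to G'$ by replacing each $w_i\in J$ in \eqref{eq:normal} by the word of $J'$ with the same image in $H_*$. This bijection commutes with right multiplication by $t$ and by $N$. It turns right multiplication by a generator $\theta(a)$ into right multiplication by $a$ and by one of the finitely many elements $\sigma(h,a)$. So it is Lipschitz, and so is its inverse.
\end{proof}

\begin{cor}
Among asynchronously automatic groups, having a continuous asynchronous automatic structure is not a quasi-isometry invariant.
\end{cor}

The group $G_*$ is not automatic. Indeed, normal forms in an automatic structure with unique representatives have length $O(|g|)$ \cite[Section~2.3]{ECHLPT}, whereas the words $\nu(ge^n)$ in the proof of Proposition~\ref{prop:prefix} have at least $n$ letters and represent elements of length $O(\log n)$. Lemma~\ref{lem:near} depends on this distortion, so our method leaves the synchronous part of the question in \cite{Cont} unanswered.

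\begin{qst}
Does every automatic group have a continuous automatic structure, or at least a continuous asynchronous one?
\end{qst}

\begin{thebibliography}{99}

\bibitem{BBM} J.~Belk, C.~Bleak and F.~Matucci, \emph{Rational embeddings of hyperbolic groups}, J. Comb. Algebra \textbf{5} (2021), 123--183.

\bibitem{ECHLPT} D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy, M.~S. Paterson and W.~P. Thurston, \emph{Word Processing in Groups}, Jones and Bartlett, 1992.

\bibitem{GNS} R.~I. Grigorchuk, V.~V. Nekrashevych and V.~I. Sushchanski\u{\i}, \emph{Automata, dynamical systems, and groups}, Proc. Steklov Inst. Math. \textbf{231} (2000), 128--203.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Mosher} L.~Mosher, \emph{Central quotients of biautomatic groups}, Comment. Math. Helv. \textbf{72} (1997), 16--29.

\bibitem{NR96} W.~D. Neumann and L.~Reeves, \emph{Regular cocycles and biautomatic structures}, Internat. J. Algebra Comput. \textbf{6} (1996), 313--324.

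\bibitem{NR97} W.~D. Neumann and L.~Reeves, \emph{Central extensions of word hyperbolic groups}, Ann. of Math. (2) \textbf{145} (1997), 183--192.

\bibitem{NS} W.~D. Neumann and M.~Shapiro, \emph{Equivalent automatic structures and their boundaries}, Internat. J. Algebra Comput. \textbf{2} (1992), 443--469.

\bibitem{NiR} G.~A. Niblo and L.~D. Reeves, \emph{The geometry of cube complexes and the complexity of their fundamental groups}, Topology \textbf{37} (1998), 621--633.

\bibitem{Cont} \emph{Rational embeddings of continuous automatic groups}, preprint, arXiv:2612.37102, 2026.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
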